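\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\EP}{\mathcal{EP}}
\newcommand{\cy}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Generators of the spin Farahat-Higman algebra]
{The generators of the spin Farahat-Higman algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tysse and Wang showed that, once $2$ is inverted, the spin
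Farahat-Higman algebra is generated by the top degree terms of the
elementary symmetric functions in the squared odd Jucys-Murphy
elements. We derive both the existence of this algebra and their
theorem from one unitriangular expansion, a version of Murphy's that is
uniform in $n$. The proof computes no structure constants, does not
invert $2$, and shows that the generators are free. Their expression by
Catalan numbers is not needed, and is recovered by a short induction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Farahat and Higman \cite{FH} assembled the centers of the group rings
$\Z S_n$ into one algebra over the ring $\B$ of integer-valued
polynomials, and found generators for it. By a formula of Jucys
\cite{Juc}, these generators are the elementary symmetric functions in
the Jucys-Murphy elements.

Tysse and Wang \cite{TW} developed the parallel theory for Schur's double
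covers \cite{Sch}. The even centers $\ZZ_n$ of the spin group algebras
$\Z S_n^-$ are quotients of a filtered $\B$-algebra $\K$, the spin
FH-algebra. The $r$th elementary symmetric function in the squares of the
odd Jucys-Murphy elements $M_k$ has a top degree term $e_r^*\in\K$. Their
main theorem \cite[Theorem~5.5]{TW} says that, over $\B[\frac12]$, the
element $e_r^*$ spans the degree $2r$ part of $\K$ modulo top degree
terms of products, and that $e_1^*,e_2^*,\ldots$ generate $\K$.

The proof in \cite{TW} has five stages. The algebra $\K$ is constructed
by counting conjugacy classes of pairs. The top degree product of a class
sum with the class sum of a single cycle is computed. From it one obtains
a linear form whose kernel is spanned by the products. The coefficients
of $e_r^*$ are identified as signed products of Catalan numbers. Finally,
the linear form is evaluated at $e_r^*$ by Lagrange inversion. For the
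second and third stages the reader is referred to the analogous proofs in
\cite{FH}.

\subsection{}
In this paper the five stages are replaced by
Proposition~\ref{prop:key}. It states that the monomial symmetric
functions in the $M_k^2$ are related to the class sums by a unitriangular
matrix over $\B$. To prove it we expand into words in transpositions and
look at the set of letters in each word. The words with the most letters
give the diagonal term, and relabeling the letters gives the polynomial
dependence on $n$.

It follows that the $\B$-span of the class sums is a copy of the ring of
symmetric functions. This one fact shows that $\K$ is an algebra, that it
is filtered, and that
\[
 \K=\B[e_1^*,e_2^*,\ldots]
\]
is a polynomial algebra; see Theorem~\ref{th:main}. The proof uses the
standard relations \eqref{eq:rel} among lifted transpositions and the
fundamental theorem on symmetric functions. It uses no result of
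\cite{TW} or \cite{FH}.

\subsection{}
The triangularity argument is due to Murphy \cite{Mur}, who found a basis
of the center of $\Z S_n$ consisting of monomial symmetric polynomials.
Brundan and Kleshchev \cite{BK} used his method to find the generators of
the even center of the spin group algebra, for a fixed $n$ and over a
field of characteristic $\neq2$ (cf. \cite[Section~5.2]{TW}). We claim no
new idea for a fixed $n$. The theorem on $\K$ asks for more, namely
expressions valid for all $n$ at once, and the only earlier proof of it
that we know is the one in \cite{TW}.

For the ordinary symmetric groups, Matsumoto and Novak \cite{MN} showed
that the class coefficients of a symmetric function in the Jucys-Murphy
elements are polynomials in $n$, and they computed the unitriangular
matrix of top coefficients. Recording the letters used in a product is
the idea behind the partial permutations of Ivanov and Kerov \cite{IK},
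which F\'eray \cite{Fe} applied to Jucys-Murphy elements. Ryba \cite{Ry1}
identified the ordinary FH-algebra with the symmetric functions over
$\B$, starting from the generation theorem of \cite{FH}. His proof for
Iwahori-Hecke algebras \cite{Ry2} is the closest to ours in outline. It
takes as separate inputs the polynomiality of the structure constants,
the filtration, and the stability and invertibility of the matrix of top
coefficients of the monomial functions. Here the order is reversed: the
expansion comes first, and all of these statements are read off from it.

\subsection{}
Section~\ref{sec:prelim} fixes notation and reproves the two classical
facts needed to state the theorem. The expansion is proved in
Section~\ref{sec:expansion}, and the main theorem is deduced in
Section~\ref{sec:structure}. Section~\ref{sec:catalan} gives a direct
proof of the Catalan formula \cite[Theorem~4.5]{TW}.

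\section{The preliminaries}
\label{sec:prelim}

\subsection{Partitions and permutations}
Permutations are multiplied from right to left. A permutation has
(modified) \emph{type} $\la=(\la_1,\ldots,\la_\ell)$ if its nontrivial
cycles have lengths $\la_1+1,\ldots,\la_\ell+1$. Its \emph{degree} is then
$|\la|=\la_1+\cdots+\la_\ell$, and the number of letters that it moves is
\[
 \|\la\|:=|\la|+\ell(\la),
\]
where $\ell(\la)=\ell$. Let $\EP$ be the set of partitions with even
parts, including the empty one. These are the types of the permutations
of odd order.

Multiplication by a transposition $(a,b)$ joins two cycles if $a$ and $b$
lie in different cycles, and cuts one cycle in two otherwise. The degree
goes up or down by $1$ accordingly. Hence a product of $m$ transpositions
has degree at most $m$. If its degree equals $m$, then every step is a
join, and the product moves every letter that occurs in a factor.

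\subsection{The spin group algebra and its even center}
The superalgebra $\Z S_n^-$ has odd generators $t_1,\ldots,t_{n-1}$ and
relations
\[
 t_i^2=-1,\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad
 t_it_j=-t_jt_i\quad(|i-j|>1).
\]
If $g=(i_1,i_1+1)\cdots(i_k,i_k+1)\in S_n$, we call
$\tilde g=\pm t_{i_1}\cdots t_{i_k}$ a \emph{lift} of $g$. A lift is unique
up to sign, and one lift of each permutation gives a basis. The
transpositions have lifts $[i,j]$, independent of $n$, such that
$[i+1,i]=t_i$ and
\begin{equation}\label{eq:rel}
 [i,j]=-[j,i],\qquad [i,j]^2=-1,\qquad
 \tilde g\,[i,j]\,\tilde g^{-1}=\sgn(g)\,[g(i),g(j)];
\end{equation}
see \cite[Theorem~3.1, Proposition~3.5]{Jo}.

For distinct letters $k,a_1,\ldots,a_p$ with $p\ge0$ even, put
\begin{equation}\label{eq:cycle}
 \cy{k,a_1,\ldots,a_p}=[a_p,k]\cdots[a_2,k][a_1,k].
\end{equation}
This is a lift of the cycle $(k,a_1,\ldots,a_p)$. In the notation of
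\cite{TW} it is $-[k,a_1,\ldots,a_p]$. As $p$ is even, conjugation by
$\tilde g$ applies $g$ to its letters and produces no sign. In
particular, such elements commute when they are disjoint. Conjugating
\eqref{eq:cycle} by itself shows that it is unchanged by a cyclic
rotation of its letters. So each permutation $\sigma$ of odd order has a
well-defined lift $\cy\sigma$, the product of the elements
\eqref{eq:cycle} over its cycles, and
\begin{equation}\label{eq:conj}
 \tilde g\,\cy\sigma\,\tilde g^{-1}=\cy{g\sigma g^{-1}}.
\end{equation}
The even split class sums, normalized as in \cite{TW}, are
\[
 d_\la(n)=(-1)^{\ell(\la)}\sum_{\sigma\in S_n\text{ of type }\la}
 \cy\sigma \qquad(\la\in\EP).
\]
Thus $d_\la(n)=0$ if $\|\la\|>n$. The \emph{even center} of a superalgebra
is the set of its even central elements, and $\ZZ_n$ denotes the even
center of $\Z S_n^-$.

\begin{lemma}[Schur \cite{Sch}]\label{lem:basis}
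Let $R$ be a commutative ring without $2$-torsion. The $d_\la(n)$ with
$\|\la\|\le n$ are an $R$-basis of the even center of
$RS_n^-=R\otimes\Z S_n^-$.
\end{lemma}

\begin{proof}
Suppose that an even permutation $\sigma$ has a cycle $c$ of even length.
Then $\sigma=c\tau$ with $c$ and $\tau$ disjoint and odd. By
\eqref{eq:rel}, conjugation by $\tilde c$ negates $\tilde\tau$, and hence
$\tilde\sigma$. So $\tilde\sigma$ has coefficient zero in every central
element. The remaining even permutations have odd order, and
\eqref{eq:conj} applies to them.
\end{proof}

\subsection{The odd Jucys-Murphy elements}
These are the elements
\[
 M_k=[1,k]+[2,k]+\cdots+[k-1,k]\qquad(1\le k\le n).
\]

\begin{lemma}[Nazarov \cite{Naz}, Sergeev \cite{Ser}]\label{lem:central}
The elements $M_1^2,\ldots,M_n^2$ commute, and every symmetric polynomial
in them with integer coefficients lies in $\ZZ_n$.
\end{lemma}

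\begin{proof}
By \eqref{eq:rel}, $t_iM_k=-M_kt_i$ for $k\neq i,i+1$. For $j<k$, the
element $M_j$ is odd and involves only $t_1,\ldots,t_{k-2}$, so
$M_jM_k=-M_kM_j$. Thus each $M_j^2$ commutes with every $M_k$. Again by
\eqref{eq:rel},
\[
 t_iM_i+M_{i+1}t_i=1=t_iM_{i+1}+M_it_i .
\]
With $X=M_i^2$, $Y=M_{i+1}^2$ and $D=M_i-M_{i+1}$, this gives
$t_iX=Yt_i+D$ and $t_iY=Xt_i-D$. Hence $t_i$ commutes with $X+Y$ and
$XY$, as well as with the other $M_k^2$. It therefore commutes with every
symmetric polynomial in the squares.
\end{proof}

\section{The class expansion of monomial symmetric functions}
\label{sec:expansion}

\subsection{The module $\K$}
Let $\B=\{f\in\mathbb Q[x]\mid f(\Z)\subseteq\Z\}$. The commutative ring
$\prod_{n\ge1}\ZZ_n$ is a $\B$-algebra, with $f$ acting on the $n$th
factor by $f(n)$. The sequences $d_\la=(d_\la(n))_{n\geq1}$ are linearly
independent over $\B$, since a polynomial vanishing at all large $n$ is
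zero. For even $m\geq0$, set
\[
 \K=\bigoplus_{\la\in\EP}\B d_\la,\qquad
 \K^{(m)}=\bigoplus_{|\la|=m}\B d_\la,\qquad
 \K_{(m)}=\bigoplus_{|\la|\le m}\B d_\la .
\]
For now $\K$ is only a $\B$-submodule of $\prod_n\ZZ_n$.

For $\mu\in\EP$, let $m_\mu(n)=\sum M_1^{\alpha_1}\cdots M_n^{\alpha_n}$,
summed over the sequences $\alpha$ whose nonzero entries are the parts of
$\mu$ in some order. This is a monomial symmetric polynomial in the
$M_k^2$. By Lemma~\ref{lem:central}, the sequence
$m_\mu=(m_\mu(n))_{n\geq 1}$ lies in $\prod_n\ZZ_n$.

\subsection{The unitriangular expansion}

\begin{proposition}\label{prop:key}
For every $\mu\in\EP$ there are $b_{\mu\la}\in\B$ such that
\begin{equation}\label{eq:key}
 m_\mu=(-1)^{\ell(\mu)}d_\mu+
 \sum_{\substack{\la\in\EP\\ |\la|\le|\mu|,\ \|\la\|<\|\mu\|}}
 b_{\mu\la}\,d_\la .
\end{equation}
If $|\la|=|\mu|$, then $b_{\mu\la}\in\Z$.
\end{proposition}

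\begin{proof}
A \emph{block} of length $p$ with \emph{head} $k$ is a formal product
$[a_p,k]\cdots[a_1,k]$ with all $a_i<k$, repetitions allowed. A
\emph{word} is a formal product of blocks whose heads strictly increase
and whose lengths are the parts of $\mu$ in some order. By definition,
$m_\mu(n)$ is the sum of the values of all words with letters in
$\{1,\ldots,n\}$.

\emph{The leading term.} A block of length $p$ has at most $p+1$ distinct
letters, so a word has at most $\|\mu\|$. If it has exactly $\|\mu\|$,
then its blocks are disjoint cycles \eqref{eq:cycle}, and its value is
$\cy\sigma$ for some $\sigma$ of type $\mu$. Every $\sigma\in S_n$ of type
$\mu$ comes from exactly one such word: start each nontrivial cycle at
its largest letter, and order the cycles by these letters. These words
therefore add up to $(-1)^{\ell(\mu)}d_\mu(n)$. Any other word lifts a
permutation of degree at most $|\mu|$ that moves fewer than $\|\mu\|$
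letters. By Lemma~\ref{lem:basis}, each $m_\mu(n)$ thus has an expansion
of the shape \eqref{eq:key} with integer coefficients.

\emph{The dependence on $n$.} Fix $\la$, put $s=\|\la\|$, and fix
$\sigma$ of type $\la$ moving exactly the letters $1,\ldots,s$. We may
assume $n\ge s$, since otherwise $d_\la(n)=0$. For a finite set $T$ of
letters greater than $s$, let $c(T)$ be the coefficient of $\cy\sigma$ in
the sum of the words whose set of letters is $\{1,\ldots,s\}\cup T$.
Suppose $|T|=|T'|$, and choose a permutation $g$ that fixes $1,\ldots,s$
and maps $T$ increasingly onto $T'$. Relabeling by $g$ is a bijection
from the words for $T$ to the words for $T'$. Since a word has an even
number of factors $[a,k]$, relabeling conjugates its value by $\tilde g$,
and this conjugation fixes $\cy\sigma$. Hence $c(T)$ is an integer $c_j$
depending only on $j=|T|$, and the coefficient of $\cy\sigma$ in
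$m_\mu(n)$ is
\[
 \sum_{T\subseteq\{s+1,\ldots,n\}}c(T)
 =\sum_{j=0}^{\|\mu\|-s}c_j\binom{n-s}{j}.
\]
So we can take
$b_{\mu\la}=(-1)^{\ell(\la)}\sum_jc_j\binom{x-s}{j}\in\B$. If
$|\la|=|\mu|$, then every letter of a word lifting $\sigma$ is moved by
$\sigma$, and so $c_j=0$ for $j>0$.
\end{proof}

\begin{example}
The first three nontrivial cases of \eqref{eq:key} are
\begin{align*}
 m_{(2)}&=-d_{(2)}-\tbinom x2,\\
 m_{(4)}&=-d_{(4)}+3(x-2)\,d_{(2)}+4\tbinom x3+\tbinom x2,\\
 m_{(2,2)}&=d_{(2,2)}-2d_{(4)}+\bigl(\tbinom x2-2\bigr)d_{(2)}
   +3\tbinom x4+2\tbinom x3 .
\end{align*}
The identity $m_{(2)}^2=m_{(4)}+2m_{(2,2)}$ of symmetric functions now
gives
\[
 d_{(2)}^2=2d_{(2,2)}-5d_{(4)}+(3x-10)\,d_{(2)}+2\tbinom x3 .
\]
At $x=6$ this agrees with \cite[Example~3.3]{TW}.
\end{example}

\section{The structure of the algebra $\K$ and of the even centers}
\label{sec:structure}

\subsection{The spin FH-algebra}
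Let $\Lambda$ be the ring of symmetric functions over $\Z$ in variables
$y_1,y_2,\ldots$, each of degree $2$, and put
$\Lambda_\B=\B\otimes\Lambda$. The monomial symmetric functions are a
basis of $\Lambda$. By the fundamental theorem \cite[I, (2.4)]{Mac},
$\Lambda$ is the polynomial ring over $\Z$ on the elementary symmetric
functions $\varepsilon_1,\varepsilon_2,\ldots$, where $\varepsilon_r$ has
degree $2r$. Lemma~\ref{lem:central} gives a homomorphism of
$\B$-algebras
\[
 \Phi:\Lambda_\B\longrightarrow\prod_{n\geq1}\ZZ_n,\qquad
 \Phi(f)=\bigl(f(M_1^2,\ldots,M_n^2,0,0,\ldots)\bigr)_{n\geq1}
 \quad(f\in\Lambda).
\]

\begin{proposition}\label{prop:iso}
The module $\K$ is a subalgebra of $\prod_n\ZZ_n$, filtered by the
$\K_{(m)}$, and $\Phi:\Lambda_\B\to\K$ is an isomorphism of filtered
$\B$-algebras.
\end{proposition}

\begin{proof}
The map $\Phi$ sends the monomial symmetric functions of degree at most
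$m$ to the $m_\mu$ with $\mu\in\EP$ and $|\mu|\le m$. Order these finitely
many $\mu$ by $\|\mu\|$. The matrix of \eqref{eq:key} is then triangular
with diagonal entries $\pm1$, so these $m_\mu$ are a $\B$-basis of
$\K_{(m)}$. Thus, for every $m$, the algebra homomorphism $\Phi$ maps the
elements of degree at most $m$ bijectively onto $\K_{(m)}$.
\end{proof}

In particular, $d_\la d_\mu=\sum_{|\nu|\le|\la|+|\mu|}f_{\la\mu}^\nu d_\nu$
with $f_{\la\mu}^\nu\in\B$, and the values $f_{\la\mu}^\nu(n)$ are the
structure constants of $\ZZ_n$. Hence $\K$ is the filtered spin FH-algebra
defined in \cite[Section~3.3]{TW}.

\subsection{The generators}
The associated graded algebra $\gr\K$ is the module $\K$ with the product
$*$, where $d_\la*d_\mu$ is the component of $d_\la d_\mu$ in
$\K^{(|\la|+|\mu|)}$. Let $\HH^{(m)}$ be the $\B$-span of the
$d_\la*d_\mu$ with $\la,\mu$ nonempty and $|\la|+|\mu|=m$. Let $\F$ be the
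$\Z$-span of all the $d_\la$. Finally, put $e_r=\Phi(\varepsilon_r)$, and
let $e_r^*$ be its component in $\K^{(2r)}$.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item For every $r\ge1$, we have $\K^{(2r)}=\B e_r^*\oplus\HH^{(2r)}$.
\item The algebra $\K$ is the polynomial algebra over $\B$ on
$e_1^*,e_2^*,\ldots$, and also on $e_1,e_2,\ldots$.
\item Under the product $*$, $\F$ is the polynomial ring over $\Z$ on
$e_1^*,e_2^*,\ldots$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition~\ref{prop:iso}, $\gr\Phi:\Lambda_\B\to\gr\K$ is an
isomorphism of graded algebras, and it sends $\varepsilon_r$ to $e_r^*$.
Under it, $\HH^{(2r)}$ corresponds to the span of the monomials of degree
$2r$ in the $\varepsilon_i$ that have at least two factors. The only other
monomial of that degree is $\varepsilon_r$.

(2) The assertion on the $e_r$ follows at once from
Proposition~\ref{prop:iso}. The difference $e_r^*-e_r$ lies in
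$\K_{(2r-2)}$, so it is a polynomial over $\B$ in $e_1,\ldots,e_{r-1}$.
Hence the substitution $e_r\mapsto e_r^*$ is triangular and defines an
automorphism of $\K$.

(3) By the last assertion of Proposition~\ref{prop:key}, the triangular
matrix of $\gr\Phi$ has integer entries. So $\gr\Phi$ maps $\Lambda$ onto
$\F$.
\end{proof}

Extending scalars to $\B[\frac12]$ in (1) and (2) gives both parts of
\cite[Theorem~5.5]{TW}.

\subsection{The even centers}
Write $e_{r;n}$ and $e_{r;n}^*$ for the $n$th entries of $e_r$ and
$e_r^*$. Thus $e_{r;n}$ is the $r$th elementary symmetric polynomial in
$M_1^2,\ldots,M_n^2$, and $e_{r;n}^*$ is its part supported on the
permutations of degree $2r$. The next statement contains
\cite[Theorem~5.6]{TW}, where $\frac12\in R$ is assumed (see also
\cite{BK}).

\begin{theorem}\label{th:center}
Let $R$ be a commutative ring without $2$-torsion. Each of the families
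$\{e_{r;n}\}$ and $\{e_{r;n}^*\}$, with $1\le r<n/2$, generates the even
center of $RS_n^-$ as an $R$-algebra.
\end{theorem}

\begin{proof}
If $\|\la\|\le n$, then $|\la|<n$. As in the proof of
Theorem~\ref{th:main}(2), $d_\la$ is a polynomial over $\B$ in the $e_r$
with $2r\le|\la|$, and also in the corresponding $e_r^*$. Take $n$th
entries and apply Lemma~\ref{lem:basis}.
\end{proof}

\begin{remark}
The factor $\frac12$ enters \cite{TW} because the linear form used there
takes the value $\pm2$ at $e_r^*$. This is consistent with
Theorem~\ref{th:main}, because that form is itself divisible by $2$.
Indeed, if $\nu\in\EP$ has $n_i$ parts equal to $2i$ and $|\nu|=2r$, its
value at $d_\nu$ is
\[
 \frac{(2r+\ell(\nu)-1)!}{(2r-1)!\,\prod_jn_j!}
 =\sum_i2i\cdot\frac{n_i\,(2r+\ell(\nu)-1)!}{(2r)!\,\prod_jn_j!},
\]
and each nonzero fraction on the right is a multinomial coefficient.
\end{remark}

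\section{The generators and Catalan numbers}
\label{sec:catalan}

The coefficients of $e_r^*$ played no role above. They can be found by the
induction on $n$ that proves Jucys's formula for $S_n$ (cf.
\cite[Proposition~2.1]{MN}). We index the Catalan numbers by
$C_p=\frac1{p+1}\binom{2p}p$, so that $C_0=1$ and
$C_p=\sum_{i+j=p-1}C_iC_j$ for $p\geq1$. In \cite{TW} this number is
called $C_{p+1}$.

\begin{theorem}[{\cite[Theorem~4.5]{TW}}]\label{th:catalan}
For every $r\ge1$,
\[
 e_r^*=\sum_{\la\in\EP,\ |\la|=2r}(-1)^{\ell(\la)}
 \Bigl(\prod_iC_{\la_i/2}\Bigr)d_\la .
\]
\end{theorem}

\begin{proof}
For $\sigma$ of odd order, let $C(\sigma)$ be the product with one factor
$C_p$ for each cycle of length $2p+1$. We must show that
$e_{r;n}^*=\sum C(\sigma)\cy\sigma$, summed over the $\sigma\in S_n$ of odd
order and degree $2r$. This is clear if $r=0$ or $n=1$. Otherwise we use
induction on $n$ and the identities
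\[
 e_{r;n}=e_{r;n-1}+e_{r-1;n-1}M_n^2,\qquad
 M_n^2=-(n-1)+\sum_{\substack{a,b<n\\ a\neq b}}\cy{n,a,b}.
\]
The summand $e_{r;n-1}$ accounts for the $\sigma$ that fix $n$. In the
other summand, degree $2r$ can be reached only by the terms
$C(\tau)\cy\tau\cy{n,a,b}$ with $\tau\in S_{n-1}$ of odd order and degree
$2r-2$. As $(n,a,b)=(b,n)(a,n)$, it is reached exactly when $a$ and $b$
lie in different cycles of $\tau$. Write these cycles as $(a,U)$ and
$(b,V)$, where $U$ and $V$ are strings of even length, possibly empty. By
\eqref{eq:cycle} and rotation,
\[
 \cy{a,U}\cy{b,V}\cy{b,n,a}=\cy{a,U}\cy{a,V,b,n}=\cy{n,U,a,V,b}.
\]
So $\cy\tau\cy{n,a,b}=\cy\sigma$ for a permutation $\sigma$ of odd order
that moves $n$. Conversely, take such a $\sigma$ of degree $2r$, and let
$(n,w_1,\ldots,w_{2p})$ be its cycle through $n$. The triples $(\tau,a,b)$
producing $\sigma$ correspond to the ways of cutting $w_1,\ldots,w_{2p}$
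into two strings $U,a$ and $V,b$ of odd lengths $2i+1$ and $2j+1$. This
cycle therefore contributes the factor $\sum_{i+j=p-1}C_iC_j=C_p$. The
other cycles of $\sigma$ are cycles of $\tau$, so $\cy\sigma$ has
coefficient $C(\sigma)$.
\end{proof}

\end{document}
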